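\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand\R{{\mathbb{R}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cZ{{\mathcal{Z}}}
\newcommand\cY{{\mathcal{Y}}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\cD{{\mathcal{D}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand\cU{{\mathcal{U}}}
\newcommand\fm{{\mathfrak{m}}}
\newcommand\ft{{\mathfrak{t}}}
\newcommand\fc{{\mathfrak{c}}}
\newcommand\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
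\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and breakdown of self-similarity]
{Stability and breakdown of self-similarity\\ in the Oberbeck--Boussinesq system\\ with Newtonian gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether self-similar solutions govern the large-time behavior of the unforced Oberbeck--Boussinesq system in the field of a point mass. In the plane, at large Prandtl number and for any circulation, we find the asymptotics of all localized solutions. Below a critical total heat they converge to an Oseen vortex with Gaussian temperature. Above it, an open and dense set of them converge to a state that rotates in $\log t$, and which is not self-similar unless the circulation vanishes. In three dimensions we exhibit an unbounded open set of homogeneous data whose self-similar solutions are unique and stable under arbitrary finite-energy perturbations.
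\end{abstract}


\maketitle

\section{Introduction}

Thermal convection of a viscous incompressible fluid around a small attracting body is modelled by the Oberbeck--Boussinesq system
\begin{equation}\label{B}
\begin{split}
\partial_t u+u\cdot\nabla u+\nabla p&=\Delta u+\theta\nabla G,\qquad x\in\R^d,\\
\nabla\cdot u&=0,\\
\partial_t\theta+u\cdot\nabla\theta&=\kappa\Delta\theta,
\end{split}
\end{equation}
see \cite{FS12,BK25}. Here $u$ is the velocity, $p$ the pressure and $\theta$ the temperature deviation. The viscosity equals one, so that $1/\kappa$ is the Prandtl number. The function $G$ is the Newtonian potential,
\[
G(x)=\log|x|\quad\text{if } d=2,\qquad G(x)=-|x|^{-1}\quad\text{if } d=3 .
\]
Thus warm fluid is pushed away from the origin, and cold fluid is drawn towards it. The system is invariant under the scaling
\begin{equation}\label{scaling}
u_\lambda(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad
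\theta_\lambda(x,t)=\lambda^{4-d}\theta(\lambda x,\lambda^2t),
\end{equation}
and the solutions fixed by \eqref{scaling} for all $\lambda>0$ are called \emph{self-similar}.

For $d=3$ and $\kappa=1$, Brandolese and Karch \cite{BK25} proved the following. If $(u_0,\theta_0)$ is homogeneous of degree $-1$ and bounded on the unit sphere, and $\nabla\cdot u_0=0$, then \eqref{B} has a self-similar solution of the form
\begin{equation}\label{BKsol}
(\bar u,\bar\theta)(x,t)=e^{t\Delta}(u_0,\theta_0)(x)+\frac1{\sqrt t}(V,\Psi)\Bigl(\frac x{\sqrt t}\Bigr),
\qquad (V,\Psi)\in H^1(\R^3)^4 .
\end{equation}
One constructs such solutions mainly in the hope that they describe the behavior of general solutions as $t\to\infty$. The compactness methods that reach large data give no information on this point. We show that the hope is justified for certain arbitrarily large solutions in three dimensions, and that in the plane it can fail for generic data.

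We begin with the plane. Let $\omega=\curl u$, so that $u$ is recovered by the Biot--Savart law. The circulation $\Gamma=\int\omega$ and the total heat $M=\int\theta$ are conserved and scale invariant. If $g_t$ denotes the heat kernel, then
\begin{equation}\label{radial}
(\omega^\circ,\theta^\circ)(t)=(\Gamma g_t,\,Mg_{\kappa t})
\end{equation}
is a radial self-similar solution for all $\Gamma$ and $M$. We prescribe data at time $t=1$, in the affine Hilbert space $X=X(\kappa,\Gamma,M)$ of pairs $(\omega_0,\theta_0)$ such that
\[
\jb{x}^3\omega_0\in L^2,\qquad e^{|x|^2/(8\kappa)}\bigl(|\theta_0|+|\nabla\theta_0|\bigr)\in L^2,\qquad
\int\omega_0=\Gamma,\qquad\int\theta_0=M .
\]
This space contains all smooth compactly supported data with these integrals, of any size and sign. We say that a solution \emph{converges} to another one if the differences of their vorticities and of their temperatures tend to zero in $L^1(\R^2)$ as $t\to\infty$. We identify $\R^2$ with $\mathbb C$. Our main result is the following.

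\begin{theorem}\label{th:plane}
Let $d=2$, $\Gamma\in\R$ and $\mu\in\R\setminus\{2\}$. There is $\kappa_0=\kappa_0(\Gamma,\mu)>0$ such that, if
\[
0<\kappa\le\kappa_0\qquad\text{and}\qquad M=\frac{8\pi\kappa}{\log(1/\kappa)}\,\mu,
\]
then every datum in $X$ generates a unique global mild solution of \eqref{B}, and the following holds.
\begin{itemize}
\item[(i)] If $\mu<2$, every such solution converges to the self-similar solution \eqref{radial}.
\item[(ii)] If $\mu>2$, there exist $\alpha\in\R$ and a non-radial profile $(W_*,\vartheta_*)$ such that
\begin{equation}\label{spiral}
(\omega^\varphi,\theta^\varphi)(x,t)=\frac1t(W_*,\vartheta_*)\Bigl(e^{-i(\alpha\log t+\varphi)}\frac x{\sqrt t}\Bigr)
\end{equation}
is a solution for $t>0$ and every $\varphi\in\R$. Every solution with data in $X$ converges either to one of the solutions \eqref{spiral} or to \eqref{radial}. The first alternative holds on an open and dense set $\cU\subset X$. On each straight line that meets $\cU$, the complement of $\cU$ is discrete.
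\item[(iii)] If $\mu>2$, then as $\kappa\to0$ with $\Gamma$ and $\mu$ fixed,
\[
\alpha\to\frac\Gamma{8\pi},\qquad \frac1{M\sqrt\kappa}\Bigl|\int\xi\,\vartheta_*(\xi)\,d\xi\Bigr|\to r_\mu,
\]
where $r_\mu$ is the positive root of $r^2=2\mu(1-e^{-r^2/4})$. If $\Gamma=0$, then $\alpha=0$.
\end{itemize}
\end{theorem}

The critical heat is therefore asymptotic to $16\pi\kappa/\log(1/\kappa)$. Suppose that $\mu>2$, $\Gamma\ne0$ and $\kappa$ is small, so that $\alpha\neq0$. Then \eqref{radial} is the only self-similar solution with profile in $X$, and \emph{a generic solution is not asymptotically self-similar}. Its center of heat escapes along a logarithmic spiral, and its limit is invariant under \eqref{scaling} only when $\lambda$ is an integer power of $e^{\pi/|\alpha|}$. Moreover, the solutions \eqref{radial} and \eqref{spiral} tend to the same pair of Dirac masses as $t\to0$, so uniqueness fails for these data.

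We turn to $d=3$, with $\kappa=1$ as in \cite{BK25}. A \emph{finite-energy perturbation} of \eqref{BKsol} is a pair $(v,\psi)\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ such that $(\bar u+v,\bar\theta+\psi)$ solves \eqref{B} in the sense of distributions and
\begin{equation}\label{EI}
\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\le\|v(s)\|_2^2+2\int_s^t\!\!\int\bigl((v\cdot\nabla v)\cdot\bar u+\psi\,v\cdot\nabla G\bigr)
\end{equation}
for $s=0$ and all $t\ge s$.

\begin{theorem}\label{th:space}
Let $d=3$ and $\kappa=1$. For every $c>0$ there are $\eps_c,C_c>0$ with the following property. Let $(u_0,\theta_0)$ be homogeneous of degree $-1$, with $\nabla\cdot u_0=0$ and
\[
|u_0(x)|+|\theta_0(x)-c\,G(x)|\le\eps_c|x|^{-1}.
\]
Then there is exactly one solution of the form \eqref{BKsol}, and each of its finite-energy perturbations satisfies
\begin{gather}
\sup_{t\ge0}\|(v,\psi)(t)\|_2^2+\int_0^\infty\|\nabla(v,\psi)\|_2^2\,dt\le C_c\|(v,\psi)(0)\|_2^2,\label{stab}\\
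\lim_{t\to\infty}\int_t^{t+1}\|(v,\psi)(s)\|_2^2\,ds=0.\label{decay}
\end{gather}
If \eqref{EI} also holds for almost every $s>0$, then $\|(v,\psi)(t)\|_2\to0$ as $t\to\infty$.
\end{theorem}

Neither $c$ nor the perturbation has to be small. By \eqref{stab}, uniqueness also holds among solutions that are not assumed to be self-similar. The existence of perturbations with given $L^2$ data is discussed in Remark~\ref{rem:exist}.

Let us compare these results with earlier work. For the planar Navier--Stokes equations, Giga and Kambe \cite{GK88} proved convergence to the Oseen vortex for small data. Gallay and Wayne \cite{GW05} proved it for every integrable vorticity, and showed that a Dirac mass generates only one solution. Theorem~\ref{th:plane}(i) extends their convergence theorem for localized data to system \eqref{B}, and its proof uses that theorem. Part (ii) shows that both of their conclusions fail under the coupling. For the Boussinesq system with constant gravity, self-similar asymptotics of small solutions were obtained in \cite{KP08}.

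The existence theory for large self-similar solutions began with Jia and \v Sver\'ak \cite{JS14}; see \cite{AGKR} for the plane. For system \eqref{B}, the result of \cite{BK25} was extended to discretely self-similar and rougher data by Tsai \cite{T24} and by Lai and Tsai \cite{LT26}. Liu \cite{L24} obtained non-uniqueness in the presence of external forces. In \cite{JS15}, Jia and \v Sver\'ak proposed that large self-similar solutions lose stability, possibly through a Hopf bifurcation. Unstable profiles of the three-dimensional Navier--Stokes equations have since been constructed with computer assistance \cite{HWY,CIJP}. These works concern short times and singular data, whereas Theorem~\ref{th:plane} describes the global dynamics on both sides of such a bifurcation. Solutions with the symmetry of \eqref{spiral} were constructed for the Navier--Stokes equations by Bradshaw and Tsai \cite{BT17}. There the angular speed is prescribed, while here the flow selects it. Finally, stability under arbitrary $L^2$-perturbations was proved for \emph{small} Navier--Stokes solutions in critical spaces by Karch, Pilarczyk and Schonbek \cite{KPS17}, and Theorem~\ref{th:space} adopts their notion of stability. We know of no earlier uniqueness or stability result for large solutions of the form \eqref{BKsol}.

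The mechanism behind Theorem~\ref{th:plane} is the Stokes paradox. For small $\kappa$ the heat occupies a spot of radius $\sqrt{\kappa t}$, much smaller than the viscous length $\sqrt t$. The velocity induced at the spot is nearly uniform, and equals the net buoyancy force multiplied by $\log(1/\kappa)/(8\pi)$. So the spot moves almost without changing shape. If its center is $\sqrt{\kappa t}\,Y$, then in the limit $\kappa\to0$
\begin{equation}\label{ODE}
\frac{dY}{d\tau}=\Bigl(-\frac12+i\gamma+\mu\,\frac{1-e^{-|Y|^2/4}}{|Y|^2}\Bigr)Y,
\qquad\tau=\log t,\quad\gamma=\frac\Gamma{8\pi}.
\end{equation}
This equation has a Hopf bifurcation at $\mu=2$. In Section~\ref{sec:plane} we justify the limit in the $C^1$ sense on bounded sets of a phase space. We also prove that every solution eventually enters one fixed bounded set, which is why $\kappa_0$ does not depend on the data. That proof combines a logarithmic energy estimate, of the kind introduced by Gallay and Maekawa \cite{GM13}, with a variant of Schonbek's Fourier splitting \cite{S85}.

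In three dimensions the buoyancy term is critical for the Hardy inequality, and the usual energy estimate closes only for small $c$. In Section~\ref{sec:space} we show that no incompressible flow can extract work from the stratification $cG$. This is a form of the principle of available potential energy, cf.~\cite{WLRD}. We derive it by duality from the following theorem of Carlen and Loss \cite{CL95} (see also \cite{HRR}): solutions of $\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta$ with bounded, divergence-free $u$ satisfy
\begin{equation}\label{CL}
\|\theta(t)\|_\infty\le\bigl(4\pi\kappa(t-s)\bigr)^{-d/2}\|\theta(s)\|_1,\qquad t>s.
\end{equation}
The argument needs the exact constant in \eqref{CL} and the fact that $G$ is Newtonian.

We do not treat the borderline case $\mu=2$, moderate Prandtl numbers in the plane, or the sign $c<0$ in three dimensions.

\subsection*{Notations}
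We write $\|\cdot\|_p$ for the norm of $L^p$ and $\jb x=(1+|x|^2)^{1/2}$. The space $L^2(m)$ has the norm $\|\jb x^mh\|_2$. We set $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ and $g=g_1$. The Biot--Savart kernel is $K(x)=x^\perp/(2\pi|x|^2)$, and $\mathbb P$ is the Leray projector. Rotations act by $(\cR_\varphi h)(x)=h(e^{-i\varphi}x)$. The value of $C$ may change from one occurrence to the next.

\section{Analysis of the rescaled planar system}\label{sec:plane}

In this section $d=2$, the numbers $\Gamma$ and $\mu$ are fixed, and
\[
0<\kappa\le\tfrac12,\qquad\delta=\sqrt\kappa,\qquad\ell=\log(1/\kappa),\qquad\eps=8\pi/\ell,\qquad M=\eps\kappa\mu .
\]
Constants are independent of $\kappa$ unless stated otherwise. We put $\xi=x/\sqrt t$, $\tau=\log t$, and write $\omega=t^{-1}W(\xi,\tau)$, $u=t^{-1/2}U(\xi,\tau)$, $\theta=t^{-1}\vartheta(\xi,\tau)$. With $\cL h=\Delta h+\frac12\nabla\cdot(\xi h)$, system \eqref{B} becomes
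\begin{equation}\label{SS}
\begin{aligned}
\partial_\tau W+\nabla\cdot(UW)&=\cL W+\curl f,& U&=K*W,\\
\partial_\tau\vartheta+\nabla\cdot(U\vartheta)&=\kappa\Delta\vartheta+\tfrac12\nabla\cdot(\xi\vartheta),\qquad& f&=\vartheta\,\xi/|\xi|^2 .
\end{aligned}
\end{equation}
The Oseen velocity is $K*g=\Omega(|\xi|)\xi^\perp$, where $\Omega(r)=(1-e^{-r^2/4})/(2\pi r^2)$. To resolve the warm spot we set
\[
W=\Gamma g+\delta w,\qquad\vartheta(\xi,\tau)=\eps\,\Theta(y,\tau),\qquad y=\xi/\delta .
\]
Then $\int w=0$, $\int\Theta=\mu$, and
\begin{equation}\label{RS}
\begin{split}
\partial_\tau w&=\cL w-\nabla\cdot\bigl(\Gamma w\,K*g+\Gamma g\,K*w+\delta w\,K*w\bigr)+\delta^{-1}\curl f,\\
\partial_\tau\Theta&=A_\delta\Theta-\nabla\cdot(V\Theta),
\end{split}
\end{equation}
where
\[
A_\delta=\cL-\Gamma\Omega(\delta|y|)\,y^\perp\cdot\nabla,\qquad V(y,\tau)=(K*w)(\delta y,\tau).
\]
Note that $A_0=\cL-\gamma y^\perp\cdot\nabla$.

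We first collect the linear estimates. With $a(s)=1-e^{-s}$ we have
\begin{equation}\label{mehler}
e^{s\cL}h=g_{a(s)}*\bigl(e^sh(e^{s/2}\cdot)\bigr),\qquad e^{s\cL}\nabla=e^{-s/2}\nabla e^{s\cL}.
\end{equation}
By \cite[Appendix A]{GW02}, this semigroup is uniformly bounded on $L^2(m)$ for $m>1$, and
\begin{equation}\label{LpLq}
\|\jb\xi^m\nabla^je^{s\cL}h\|_p\le C_T\,s^{-\frac j2-\frac1q+\frac1p}\|\jb\xi^mh\|_q,\qquad 0<s\le T,\quad1\le q\le p\le\infty .
\end{equation}
We also use the classical bounds
\begin{equation}\label{BS}
\|K*w\|_3+\|K*w\|_4\le C\|w\|_{L^2(2)},\qquad\|K*w\|_{C^{1/4}}\le C\bigl(\|w\|_1+\|w\|_{8/3}\bigr),
\end{equation}
where the H\"older norm includes the supremum. Let
\[
B(w_1,w_2)(\tau)=\int_0^\tau e^{(\tau-\sigma)\cL}\nabla\cdot(w_2\,K*w_1)\,d\sigma,\qquad
Z[f](\tau)=\int_0^\tau e^{(\tau-\sigma)\cL}\curl f\,d\sigma .
\]
By \eqref{LpLq} with $q=4/3$, the norms of the integrand of $B$ in $L^2(m)$ and in $L^{8/3}$ are at most $\|w_1\|_{L^2(2)}\|w_2\|_{L^2(m)}$ times $C_T(\tau-\sigma)^{-3/4}$ and $C_T(\tau-\sigma)^{-7/8}$, respectively.

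\begin{lemma}\label{lem:Z}
Let $[f]_m=\sup_{0\le\sigma\le T}\bigl(\delta^{-1}\|\jb\xi^mf\|_1+\delta^{-2/3}\|\jb\xi^mf\|_{6/5}\bigr)$. Then on $[0,T]$,
\[
\|Z[f]\|_{L^2(m)}+\|K*Z[f]\|_\infty\le C_T\,\delta\ell\,[f]_m,\qquad\|Z[f]\|_2\le C_T\,\delta\ell^{1/2}[f]_0 .
\]
\end{lemma}

\begin{proof}
Let $O_a(\xi)=a^{-1}O_1(\xi/\sqrt a)$ be the kernel of $\mathbb Pe^{a\Delta}$. The matrix $O_1$ is bounded and Lipschitz, and decays like $|\xi|^{-2}$. Integrating its symbol gives $O_1(0)=I/(8\pi)$. Since $K*\curl=\mathbb P$, \eqref{mehler} yields
\begin{equation}\label{KZ}
(K*Z[f])(\xi,\tau)=\int_0^\tau e^{-s/2}\int O_{a(s)}(\xi-e^{-s/2}\xi')f(\xi',\tau-s)\,d\xi'ds .
\end{equation}
Put $k(s)=\min(s^{-1},\delta^{-1/3}s^{-5/6})$. The two expressions agree at $s=\kappa$, so that
\[
\int_0^Tk(s)\,ds+\int_0^{2T}s\,k(s)^2\,ds\le C_T\ell .
\]
By \eqref{LpLq} and \eqref{KZ}, both integrands in the first estimate are at most $C_T\delta k(s)[f]_m$, where $s=\tau-\sigma$.

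For the second estimate, write $\|Z[f]\|_2^2$ as a double integral in $s,s'$. By \eqref{mehler}, the integrand is a scalar product containing the commuting self-adjoint operators $e^{a(s)\Delta}$ and $e^{a(s')\Delta}$. We may replace both by $e^{\frac12(a(s)+a(s'))\Delta}$. The integrand is therefore at most $C_T\delta^2k(s+s')^2[f]_0^2$.
\end{proof}

For the temperature we work in $H=L^2(g^{-1}dy)$. There $-\cL$ is self-adjoint with compact resolvent, since $g^{-1/2}(-\cL)g^{1/2}$ is a harmonic oscillator. Its kernel is spanned by $g$, and its next eigenvalue is $1/2$. Let $H_\sigma$, $|\sigma|\le1$, have the norm $\|(1-\cL)^{\sigma/2}\Theta\|_H$. The norm of $H_1$ is equivalent to $\|\nabla\Theta\|_H+\|\jb y\Theta\|_H$. By duality, interpolation and the Sobolev embedding,
\begin{equation}\label{Hfacts}
\|\nabla\cdot Q\|_{H_{-1}}\le\|Q\|_H,\qquad\|\jb y^{1/2}\Theta\|_H+\|g^{-1/2}\Theta\|_4\le C\|\Theta\|_{H_{1/2}} .
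\end{equation}
Consequently, the field $q=\Theta y/|y|^2$ satisfies
\begin{equation}\label{qbound}
\|\jb y^3q\|_1+\|\jb y^3q\|_{6/5}\le C\|\Theta\|_{H_{1/2}} .
\end{equation}
In particular, the net force $F(\Theta)=\int\Theta\,y/|y|^2\,dy$ is a bounded functional on $H_{1/2}$.

\begin{lemma}\label{lem:A}
For $0\le\delta\le1$ and $\|\Theta_0\|_{H_{3/4}}+\sup_{0<\sigma\le T}\sigma^{1/8}\|Q(\sigma)\|_H\le1$, let
\[
\Theta_\delta(\tau)=e^{\tau A_\delta}\Theta_0+\int_0^\tau e^{(\tau-\sigma)A_\delta}\nabla\cdot Q\,d\sigma .
\]
These functions are uniformly bounded in $L^\infty(0,T;H_{3/4})\cap C^{1/8}([0,T];H_{1/2})$, and in $H_{7/8}$ for $\tau$ away from zero. As $\delta\to0$, they converge to the function with $\delta=0$ in $C^{1/16}([0,T];H_{1/2})$, and at time $T$ in $H_{3/4}$. The convergence is uniform in $(\Theta_0,Q)$.
\end{lemma}

\begin{proof}
The operators $A_\delta-\cL\colon H_1\to H_{-1}$ are uniformly bounded and skew-symmetric. Hence the forms of $1-A_\delta$ are uniformly bounded and coercive on $H_1$. So $A_\delta$ generates an analytic semigroup on $H_{-1}$ with domain $H_1$, with uniform constants \cite[Section~3.6]{T79}. By interpolation, for $-1\le\sigma\le\sigma'\le1$ and $s\le T$,
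\[
\|e^{sA_\delta}\|_{H_\sigma\to H_{\sigma'}}\le C_Ts^{-(\sigma'-\sigma)/2},\qquad
\|e^{sA_\delta}-1\|_{H_{\sigma'}\to H_\sigma}\le C_Ts^{(\sigma'-\sigma)/2}.
\]
Together with \eqref{Hfacts}, this gives the stated bounds.

By dominated convergence, $A_\delta\to A_0$ strongly as operators from $H_1$ to $H_{-1}$. The resolvent identity and the Dunford integral show that $e^{sA_\delta}\to e^{sA_0}$ strongly from $H_{-1}$ to $H_1$, for each $s>0$. The same holds for the adjoints, which correspond to $-\Gamma$. As $H\subset H_{-1}$ is compact, the adjoints converge in norm from $H$ to $H_1$. Thus $\|e^{sA_\delta}-e^{sA_0}\|_{H_{-1}\to H}\to0$. It follows that $\Theta_\delta(\tau)$ converges in $H$ for each $\tau$, uniformly in $(\Theta_0,Q)$. By equicontinuity the convergence is uniform in $\tau$, and interpolation with the bounds finishes the proof.
\end{proof}

Let $Z_\delta\Theta=\delta^{-1}Z[f]$, where $f(\xi)=\eps\delta^{-1}q(\xi/\delta)$ is the force in \eqref{SS}. By \eqref{qbound} we have $[f]_3\le C\eps\sup\|\Theta\|_{H_{1/2}}$. Lemma~\ref{lem:Z} and the inequality $\|h\|_{L^2(2)}\le\|h\|_2^{1/3}\|h\|_{L^2(3)}^{2/3}$ give
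\begin{equation}\label{Zsmall}
\ell^{1/6}\|Z_\delta\Theta\|_{L^2(2)}+\|K*Z_\delta\Theta\|_\infty\le C_T\sup_{[0,T]}\|\Theta\|_{H_{1/2}} .
\end{equation}
Writing $w=\tilde w+Z_\delta\Theta$, we put \eqref{RS} in the integral form
\begin{equation}\label{mild}
\begin{split}
\tilde w&=e^{\tau\cL}w_0-\Gamma B(g,w)-\Gamma B(w,g)-\delta B(w,w),\\
\Theta&=e^{\tau A_\delta}\Theta_0-\int_0^\tau e^{(\tau-\sigma)A_\delta}\nabla\cdot(V\Theta)\,d\sigma .
\end{split}
\end{equation}
A \emph{mild solution} is a solution $(\tilde w,\Theta)$ of \eqref{mild} in the space $\cY_T$ of continuous paths in $L^2(2)\times H_{1/2}$ with finite norm
\[
\sup_{0<\tau\le T}\bigl(\|\tilde w\|_{L^2(2)}+\tau^{1/8}\|\tilde w\|_{8/3}\bigr)+\|\Theta\|_{C^{1/16}([0,T];H_{1/2})} .
\]
The data are taken from the affine Hilbert space
\[
\cZ=\Bigl\{z=(w,\Theta)\in L^2(2)\times H_{3/4}:\ \int w=0,\ \int\Theta=\mu\Bigr\},
\]
which contains the rescaled space $X$. We write $\cZ_R=\{z\in\cZ:\|z\|\le R\}$.

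By the estimates above, the integral terms in \eqref{mild} are bounded linear or bilinear maps on $\cY_T$, with norms $O(T^{1/16})$ for small $T$. The contraction principle gives a unique local solution $S^\tau_\kappa z=(w,\Theta)(\tau)$. It depends analytically on $z\in\cZ$, is continuous in $\cZ$ for $\tau>0$, and exists as long as it stays bounded. The condition $w\in L^2(3)$ is preserved, because the estimate of $B$ is linear in that norm. For $\tau>0$ the velocity and the temperature are bounded, which justifies the energy computations below. The semiflow commutes with rotations, and the point $(0,\mu g)$ is the equilibrium \eqref{radial}.

\subsection{A priori estimates for arbitrary data}
Here we consider solutions with data in $X$. We write the estimates for global solutions, and explain in Remark~\ref{rem:global} why all solutions are global.

The norm $\|\theta(t)\|_1$ is nonincreasing. If it is eventually at most $\fm\kappa$, then by \eqref{CL}
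\begin{equation}\label{mass}
\|\vartheta(\tau)\|_1\le\fm\kappa\quad\text{and}\quad\|\vartheta(\tau)\|_\infty\le\fm\qquad\text{for all large }\tau .
\end{equation}
Let $I(\tau)=\int|\xi|^3|\vartheta|\,d\xi$. Splitting the integrals at $|\xi|=\delta$ gives $[f]_0\le C\fm$. If $I\le R\fm$, the H\"older inequality gives $\||\xi|\vartheta\|_1\le C_R\fm\kappa^{2/3}$ and $\||\xi|\vartheta\|_{6/5}\le C_R\fm\kappa^{1/2}$. Thus, on any time interval where \eqref{mass} holds,
\begin{equation}\label{force}
[f]_0\le C\fm,\qquad\text{and}\qquad[f]_2\le C_R\fm\quad\text{if }I\le R\fm .
\end{equation}

\begin{proposition}\label{prop:rec}
For each $\fm_0>0$ there is $R=R(\Gamma,\fm_0)$ with the following property. If a solution satisfies \eqref{mass} with $\fm\le\fm_0$, then there are times $\tau_n\to\infty$ such that
\[
\|W\|_{L^2(3)}\le R\quad\text{and}\quad I\le R\fm\qquad\text{on }[\tau_n-1,\tau_n].
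\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $\Gamma$ and $\fm_0$. The constant $C_0$, and the meaning of ``large~$\tau$'', may depend on the solution. Let \eqref{mass} hold for $\tau\ge\tau_0=\log t_0>0$. We set
\[
u^g(t)=K*g_t,\qquad v=u-\Gamma u^g,\qquad E=\|v\|_2^2,\qquad\cD=\|W\|_2^2=t\|\nabla u\|_2^2 .
\]
The energy $E$ is finite because $\curl v\in L^2(2)$ has mean zero.

\emph{Step 1. The enstrophy is bounded on average.}
Fix $T>t_0$ and let $v_T(t)=u(t)-\Gamma u^g(t+T)$. Then $\|v_T(t_0)\|_2^2\le C\log T+C_0$. The field $\Gamma u^g$ solves the Navier--Stokes equations and is orthogonal to $x$, and $\|\nabla u^g(t+T)\|_\infty\le C/T$. Therefore
\[
\frac12\frac d{dt}\|v_T\|_2^2+\|\nabla v_T\|_2^2\le\frac CT\|v_T\|_2^2+\int\theta u\cdot\nabla G .
\]
Since $\Delta G$ is $2\pi$ times the Dirac mass, the temperature equation gives
\[
\int\theta u\cdot\nabla G=\frac d{dt}\int\theta G-2\pi\kappa\,\theta(0,t),\qquad|\theta(0,t)|\le\frac Ct .
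\]
Moreover, $\frac d{dt}\int\jb x|\theta|\le2\kappa\|\theta\|_1+\|\theta\|_2\|v_T\|_2$. Using $\log\jb x\le\log T+\jb x/T$, we obtain for $t\le T$
\[
\Bigl|\int\theta G\Bigr|\le C\|\theta\|_\infty+\int|\theta|\log\jb x\le C\log T+C_0+C\sup_{[t_0,T]}\|v_T\|_2 .
\]
The Gronwall lemma now gives $\sup_{[t_0,T]}\|v_T\|_2^2+\int_{t_0}^T\|\nabla v_T\|_2^2\le C\log T+C_0$. Hence $\int_{\tau_0}^\tau\cD\le C\tau+C_0$. Define
\[
\Lambda(\tau)=1+\int_{\tau_0}^\tau e^{-(\tau-\sigma)/40}\,\cD(\sigma)\,d\sigma .
\]
The time averages of $\Lambda$ are eventually at most $C$, and $\Lambda'\ge-\Lambda/40$. Thus
\begin{equation}\label{Lambda}
\liminf_{\tau\to\infty}\Lambda(\tau)\le C,\qquad\Lambda(\sigma)\le e^{(\tau-\sigma)/40}\Lambda(\tau)\quad\text{for }\sigma\le\tau .
\end{equation}
It suffices to bound $\|W\|_{L^2(3)}$ and $I/\fm$ by $C$ times a power of $\Lambda$, for large $\tau$.

\emph{Step 2. The energy.}
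Let $\bar E(t)=t^{-1}\int_{t_0}^tE\,ds$ and $\eta=(1+\bar E)^{1/3}$. We have
\[
\partial_tv-\Delta v=\mathbb P\bigl[\theta\nabla G-\nabla\cdot(v\otimes v+\Gamma u^g\otimes v+\Gamma v\otimes u^g)\bigr],
\]
with $\|\theta\nabla G\|_1\le Ct^{-1/2}$ by \eqref{force}, and $\|u^g\|_4=Ct^{-1/4}$. For $\lambda\ge1$ and large $t$, the Duhamel formula gives
\begin{align*}
\|e^{\lambda t\Delta}v(t)\|_2&\le\|e^{t\Delta}v(t_0)\|_2+C\int_{t_0}^t\Bigl(\frac{s^{-1/2}}{(\lambda t)^{1/2}}+\frac{E}{\lambda t}+\frac{s^{-1/4}E^{1/2}}{(\lambda t)^{3/4}}\Bigr)ds\\
&\le C\bigl(1+\lambda^{-1}\bar E+\lambda^{-3/4}\bar E^{1/2}\bigr).
\end{align*}
Also $\|v-e^{\lambda t\Delta}v\|_2^2\le\lambda t\|\nabla v\|_2^2\le C\lambda(1+\cD)$. The choice $\lambda=\eta^2$ yields $E\le C\eta^2(1+\cD)$. Since $d\bar E/d\tau=E-\bar E$, it follows that
\[
\frac{d\eta}{d\tau}\le-\frac\eta3+C(1+\cD).
\]
So $\eta\le C\Lambda$ for large $\tau$. By the Sobolev embedding,
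\begin{equation}\label{U34}
\|U\|_3^2+\|U\|_4^2\le C(1+E+\cD)\le C\Lambda^2(1+\cD).
\end{equation}

\emph{Step 3. The enstrophy.}
Let $Z$ be the integral $Z[f]$ started at $\tau_0$, and let $\widetilde W=W-Z$. Then
\begin{equation}\label{Wt}
\partial_\tau\widetilde W+U\cdot\nabla\widetilde W=\cL\widetilde W-\nabla\cdot(UZ).
\end{equation}
The force is bounded in $L^1\cap L^{3/2}$, so \eqref{mehler} gives $\|Z\|_2+\|Z\|_4\le C$. Therefore
\[
\frac d{d\tau}\|\widetilde W\|_2^2\le\|\widetilde W\|_2^2+\|UZ\|_2^2\le C\Lambda^2(1+\cD).
\]
We integrate from $\sigma$ to $\tau$ and average over $\sigma\in[\tau-1,\tau]$. As $\int_{\tau-1}^\tau\cD\le C\Lambda(\tau)$, we get $\cD\le C\Lambda^3$. By \eqref{U34}, $\|U\|_3^2+\|U\|_4^2\le C\Lambda^5$.

\emph{Step 4. The weighted norms.}
From \eqref{SS}, the Young inequality and \eqref{mass},
\begin{equation}\label{moment}
I'\le-\frac32I+\int\bigl(9\kappa|\xi|+3|U||\xi|^2\bigr)|\vartheta|\le-I+C\fm\bigl(1+\|U\|_3^3\bigr).
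\end{equation}
By \eqref{Lambda}, $I\le C\fm\Lambda^8$ for large $\tau$. Hence
\[
\|\jb\xi^3f\|_{3/2}\le C\|\vartheta\|_\infty+C\bigl(\|\vartheta\|_\infty^{1/2}I\bigr)^{2/3}\le C\Lambda^6 .
\]
For $p=2,4$ and all $s>0$, the properties \eqref{mehler}, \eqref{LpLq} and the boundedness of $e^{s\cL}$ on $L^2(3)$ imply
\[
\|\jb\xi^3e^{s\cL}\curl f\|_p\le Ca(s)^{-11/12}e^{-s/2}\|\jb\xi^3f\|_{3/2}.
\]
Thus $\|\jb\xi^3Z\|_2+\|\jb\xi^3Z\|_4\le C\Lambda^6$ for large $\tau$.

Let $N^2=\|\jb\xi^3\nabla\widetilde W\|_2^2+\|\jb\xi^3\widetilde W\|_2^2$. Then $\|\jb\xi^3\widetilde W\|_4\le CN$ and $\|\jb\xi^2\widetilde W\|_2\le N^{2/3}\|\widetilde W\|_2^{1/3}$. Testing \eqref{Wt} with $\jb\xi^6\widetilde W$, we find
\begin{align*}
\frac12\frac d{d\tau}\|\widetilde W\|_{L^2(3)}^2
&\le-N^2+C\|\jb\xi^2\widetilde W\|_2^2+3\int|U|\jb\xi^5\widetilde W^2+CN\|\jb\xi^3UZ\|_2\\
&\le-\tfrac12N^2+C(1+\|U\|_4)^6\|\widetilde W\|_2^2+C\|U\|_4^2\|\jb\xi^3Z\|_4^2\\
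&\le-\tfrac12\|\widetilde W\|_{L^2(3)}^2+C\Lambda^{18}.
\end{align*}
Using \eqref{Lambda} once more, we conclude that $\|W\|_{L^2(3)}\le C\Lambda^9$ for large $\tau$.
\end{proof}

\begin{lemma}\label{lem:sign}
Every solution satisfies $\|\theta(t)\|_1\to|M|$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Constants may depend here on $\kappa$ and on the solution. We apply Proposition~\ref{prop:rec} with $\fm=\fm_0=1+\|\theta_0\|_1/\kappa$. The Duhamel formula from time $\tau_n-1$, together with \eqref{BS}, \eqref{force} and Lemma~\ref{lem:Z}, bounds $\|U\|_\infty$ on $[\tau_n-\frac12,\tau_n]$ independently of $n$.

Suppose that the limit exceeds $|M|$. Then the positive and negative parts of $\vartheta$ have mass at least some $c>0$ at all times. Since $I$ is bounded, at time $\tau_n-\frac12$ each of them has mass at least $c/2$ in a fixed ball. Evolve the two parts separately by the linear temperature equation. After undoing the similarity variables, this is a heat equation with bounded drift, whose fundamental solution has a Gaussian lower bound \cite{A68}. So at time $\tau_n$ both functions exceed some $c'>0$ on the unit disc, with $c'$ independent of $n$. Thus $\|\vartheta\|_1$ drops by at least $2\pi c'$ on each of these intervals, which is impossible.
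\end{proof}

\begin{proposition}\label{prop:abs}
There are $R_0$ and $\kappa_1>0$, depending only on $\Gamma$ and $\mu$, such that for $\kappa\le\kappa_1$ every solution with data in $X$ belongs to $\cZ_{R_0}$ for all large $\tau$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sign}, \eqref{mass} holds with $\fm=\eps(|\mu|+1)$, which is at most $1$ for small $\kappa$. Let $R=R(\Gamma,1)$ and $\tau_n$ be given by Proposition~\ref{prop:rec}.

\emph{Step 1. The vorticity.}
Let $\Phi^\tau$ be the semiflow of the first equation of \eqref{SS} with $f=0$, restricted to $\int W=\Gamma$. We use the following results of Gallay and Wayne \cite[Sections 1, 2 and 4]{GW05}:
\begin{itemize}
\item for $m=2,3$, bounded subsets of $L^2(m)$ have bounded orbits, and their images under $\Phi^1$ have gradients bounded in $L^2(m)$;
\item every orbit converges to $\Gamma g$ in $L^2(2)$;
\item the linearized semigroup at $\Gamma g$ has norm $O(e^{-\tau/4})$ on the functions of mean zero in $L^2(2)$.
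\end{itemize}
By the last property, some map $\Phi^{T_0}$ reduces the distance to $\Gamma g$ at least by half in some ball $\mathcal B=\{\|W-\Gamma g\|_{L^2(2)}\le\rho\}$. The image of $\mathcal B'=\{\|W\|_{L^2(3)}\le R\}$ under $\Phi^1$ is precompact in $L^2(2)$. Hence there is a multiple $T$ of $T_0$ such that $\Phi^T\mathcal B'$ lies within distance $\rho/2$ of $\Gamma g$. Let $R_1$ bound the orbits of $\mathcal B\cup\mathcal B'$ in $L^2(2)$.

Fix a large $n$. As long as $\|W\|_{L^2(2)}\le R_1+1$ after time $\tau_n$, inequalities \eqref{BS} and \eqref{moment} give $I\le C\fm$. Then $[f]_2\le C/\ell$ by \eqref{force}. On each interval of length $T$, Lemma~\ref{lem:Z} gives
\begin{equation}\label{Zwindow}
\|Z[f]\|_{L^2(2)}+\|K*Z[f]\|_\infty\le C\delta .
\end{equation}
If such an interval starts at a time $\tau$ with $W(\tau)\in\mathcal B\cup\mathcal B'$, the singular Gronwall lemma \cite[Section 7.1]{H81} yields
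\[
\|W(\tau+s)-\Phi^sW(\tau)\|_{L^2(2)}\le C\delta,\qquad0\le s\le T.
\]
Take $\kappa$ so small that $C\delta<\min(1,\rho/2)$. By continuation, the bound $R_1+1$ is never reached, and $W(\tau_n+jT)\in\mathcal B$ for all $j\ge1$. The distances $d_j$ of these points from $\Gamma g$ satisfy $d_{j+1}\le d_j/2+C\delta$. Therefore $\|w(\tau)\|_{L^2(2)}\le C$ for large $\tau$.

\emph{Step 2. The temperature.}
The first equation of \eqref{mild} on $[\tau-1,\tau]$, with \eqref{BS} and \eqref{Zwindow}, now gives $\|V(\tau)\|_\infty\le C$ for large $\tau$. Also $\|\Theta\|_1\le|\mu|+1$. Since $H_1\subset H$ is compact and $H\subset L^1$, Ehrling's lemma yields
\[
\frac12\frac d{d\tau}\|\Theta\|_H^2\le-\frac12\|\Theta\|_{H_1}^2+C\|\Theta\|_H^2\le-\frac14\|\Theta\|_H^2+C\|\Theta\|_1^2 .
\]
So $\|\Theta\|_H\le C$ for large $\tau$. The second equation of \eqref{mild} on $[\tau-1,\tau]$ turns this into a bound in $H_{3/4}$.
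\end{proof}

\begin{remark}\label{rem:global}
The same inequalities prove global existence. If a solution had a finite lifespan $\tau_*$, then \eqref{mass} would hold on $[\tau_*/2,\tau_*)$ with some $\fm$. Step~1 of Proposition~\ref{prop:rec} bounds $E$ and $\int\cD$ there, and the differential inequalities of Steps~3 and~4 bound $\|W\|_{L^2(3)}$. Step~2 of Proposition~\ref{prop:abs}, with constants depending on $\kappa$ and on the solution, then bounds $\|\Theta\|_{H_{3/4}}$. So the solution could be continued.
\end{remark}

\subsection{The limit of large Prandtl number}
The next lemma is the precise form of the Stokes paradox that we need.

\begin{lemma}\label{lem:drift}
Let $(\tilde w,\Theta)$ belong to the unit ball of $\cY_T$, and let $w=\tilde w+Z_\delta\Theta$. Then
\[
\bigl|(K*w)(\delta y,\tau)-(K*\tilde w)(0,\tau)-F(\Theta(\tau))\bigr|\le C_T\,\ell^{-1}\tau^{-1/8}\jb y^{1/2}.
\]
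\end{lemma}

\begin{proof}
By \eqref{BS}, $|(K*\tilde w)(\delta y,\tau)-(K*\tilde w)(0,\tau)|\le C_T\tau^{-1/8}(\delta|y|)^{1/4}$, which is admissible. By \eqref{KZ},
\[
(K*Z_\delta\Theta)(\delta y,\tau)=\eps\int_0^\tau e^{-s/2}\int O_{a(s)}\bigl(\delta(y-e^{-s/2}y')\bigr)\,q(y',\tau-s)\,dy'ds .
\]
As a function of $y'$, the kernel has $L^6$ norm at most $C\delta^{-1/3}s^{-5/6}$. By \eqref{qbound}, the range $s\le\kappa$ contributes $O(\eps)$. If $\tau\le\kappa$ we are done, because then $|F(\Theta)|\le C\le C\ell^{-1}\tau^{-1/8}$.

Let $\tau>\kappa$. For $s\ge\kappa$ we use
\[
\Bigl|O_a(\delta x)-\frac I{8\pi a}\Bigr|\le Ca^{-5/4}\delta^{1/2}|x|^{1/2},\qquad\delta^{1/2}\int_\kappa^\infty s^{-5/4}ds=4 .
\]
Up to an error $O(\eps\jb y^{1/2})$, we are left with
\[
\frac1\ell\int_\kappa^\tau\frac{e^{-s/2}}{a(s)}F(\Theta(\tau-s))\,ds=\frac{\log(\tau/\kappa)}\ell F(\Theta(\tau))+O(\ell^{-1}).
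\]
Here we used $e^{-s/2}/a(s)=1/s+O(1)$ and the H\"older continuity of $F(\Theta)$ in time. Finally, $\log(\tau/\kappa)=\ell+\log\tau$ and $|\log\tau|\le C_T\tau^{-1/8}$.
\end{proof}

In view of this lemma and \eqref{Zsmall}, the limit of \eqref{RS} is
\begin{equation}\label{LS}
\begin{split}
\partial_\tau w&=\cL w-\Gamma\nabla\cdot(w\,K*g+g\,K*w),\\
\partial_\tau\Theta&=A_0\Theta-b(\tau)\cdot\nabla\Theta,\qquad b=(K*w)(0,\tau)+F(\Theta).
\end{split}
\end{equation}
Let $S_0^\tau$ be its semiflow on $\cZ$. We put $r_\mu=0$ if $\mu<2$, and
\[
z_Y=\bigl(0,\mu g(\cdot-Y)\bigr),\qquad\cA=\{z_Y:|Y|\le r_\mu\},\qquad\cC=\{z_Y:|Y|=r_\mu\}.
\]
Thus $z_0$ is the equilibrium \eqref{radial}. For $\mu>2$, the set $\cC$ is a smooth circle, with tangent vector $\ft(z)=\partial_\varphi\cR_\varphi z|_{\varphi=0}$.

\begin{proposition}\label{prop:limit}
The semiflow $S_0^\tau$ is global, and $\cA$ attracts each ball $\cZ_R$ uniformly. Moreover, there is $\beta>0$ such that the following holds.
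\begin{itemize}
\item[(a)] If $\mu<2$, then $\|DS_0^\tau(z_0)\|\le Ce^{-\beta\tau}$.
\item[(b)] If $\mu>2$, then $DS_0^\tau(z_0)$ has an invariant plane with eigenvalues $e^{(\mu/4-1/2\pm i\gamma)\tau}$. Its norm on the quotient by this plane is at most $Ce^{-\beta\tau}$.
\item[(c)] If $\mu>2$ and $z\in\cC$, then $S_0^\tau z=\cR_{\gamma\tau}z$. There is a bounded linear functional $p_z$, with $p_z(\ft(z))=1$, such that
\[
\|DS_0^\tau(z)\zeta-p_z(\zeta)\,\ft(S_0^\tau z)\|\le Ce^{-\beta\tau}\|\zeta\| .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Take data in $\cZ_R$. The first equation of \eqref{LS} is the linearization at the Oseen vortex. By the result of \cite{GW05} quoted above and by \eqref{BS},
\[
\|w\|_{L^2(2)}\le Ce^{-\tau/4},\qquad|(K*w)(0,\tau)|\le Ca(\tau)^{-1/8}e^{-\tau/4}.
\]
As $b$ does not depend on $y$, the second equation is solved by a translation:
\begin{equation}\label{transl}
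\Theta(y,\tau)=(e^{\tau A_0}\Theta_0)(y-Y(\tau)),\qquad Y'=(-\tfrac12+i\gamma)Y+b,\quad Y(0)=0 .
\end{equation}
The bound $|F(\Theta)|\le C(\|\Theta\|_1+\|\Theta\|_4)$ is translation invariant. Hence $|b|\le Ca(\tau)^{-1/8}$, and $Y$ is bounded. By Lemma~\ref{lem:A} and the Gronwall lemma, the solution is global and bounded in each $\cY_T$.

For any such drift $b$, solutions $\Xi$ of $\partial_\tau\Xi=A_0\Xi-b\cdot\nabla\Xi$ with mean zero satisfy
\begin{equation}\label{Xi}
\|\Xi(\tau)\|_{H_{3/4}}\le Ce^{-\tau/2}\|\Xi(0)\|_{H_{3/4}} .
\end{equation}
For $\tau\le1$ this is the bound just mentioned. For $\tau\ge1$, formula \eqref{transl} shows that $\Xi(\tau)$ is the value at time one of the solution with datum $e^{(\tau-1)A_0}\Xi(0)$ and a suitable constant drift of bounded size. This datum has norm at most $e^{-(\tau-1)/2}\|\Xi(0)\|_{H_{3/4}}$, which proves \eqref{Xi}.

By Newton's theorem, $F(g(\cdot-Y))=2\pi\Omega(|Y|)Y$. So the plane $\{z_Y\}$ is invariant, and the flow on it is \eqref{ODE}. For a general solution we apply \eqref{Xi} to $\Theta-\mu g(\cdot-Y)$. We find that the solution is $z_{Y(\tau)}+O(e^{-\tau/4})$, and that $Y$ solves \eqref{ODE} with a forcing term $O(a(\tau)^{-1/8}e^{-\tau/4})$. We have $\Omega'(r)<0$ for $r>0$, and the radial growth rate $2\pi\mu\Omega(r)-\frac12$ is negative for $r>r_\mu$. Thus $\cA$ attracts $\cZ_R$ uniformly.

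Now linearize \eqref{LS} along a solution $z_{Y(\tau)}$ in $\cA$, with initial perturbation $\zeta$. The vorticity component is $O(e^{-\tau/4})\|\zeta\|$. The temperature component is $\Xi-\mu\,\eta\cdot\nabla g(\cdot-Y)$, where $\Xi$ obeys \eqref{Xi}. Here $\eta(0)=0$, and $\eta$ solves the linearization of \eqref{ODE} with a forcing term $O(a(\tau)^{-1/8}e^{-\tau/4})\|\zeta\|$.

At $Y=0$ the linearization is $\eta'=(\mu/4-1/2+i\gamma)\eta$, which gives (a) and (b). On the circle, pass to the frame rotating with speed $\gamma$. The radial component of $\eta$ then has the exponent $2\pi\mu r_\mu\Omega'(r_\mu)<0$, and the derivative of the angular component is the forcing term alone. So the first decays exponentially and the second converges exponentially. Its limit defines $p_z(\zeta)$. Since $DS_0^\tau(z)\ft(z)=\ft(S_0^\tau z)$, we have $p_z(\ft(z))=1$.
\end{proof}

\begin{proposition}\label{prop:C1}
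Let $R,T>0$. For small $\kappa$, the map $S_\kappa^T$ is defined on $\cZ_R$, and $S_\kappa^T\to S_0^T$ in $C^1(\cZ_R;\cZ)$ as $\kappa\to0$. The derivative $D^2S_0^T$ is bounded on $\cZ_R$. Furthermore, $S_\kappa^\tau z\to S_0^\tau z$ in $L^2(2)\times H_{1/2}$, uniformly for $z\in\cZ_R$ and $\tau\in[0,T]$.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{mild} is a polynomial map of degree two in the datum and in $(\tilde w,\Theta)\in\cY_T$. By \eqref{Hfacts}, \eqref{Zsmall} and Lemmas~\ref{lem:A} and~\ref{lem:drift}, its coefficients converge in operator norm to those of the integral form of \eqref{LS}. The limit equation has solutions bounded in $\cY_T$ for data in $\cZ_R$.

The linearization of the limit equation at such a solution is a Volterra equation in $C([0,T];L^2(2)\times H_{1/2})$. It is triangular, and its kernels are bounded by $C(\tau-\sigma)^{-3/4}\sigma^{-1/8}$. We solve first for $\tilde w$ and recover its $L^{8/3}$ bound from the equation. We then solve for $\Theta$ and recover its H\"older bound from Lemma~\ref{lem:A}. So the linearization has a uniformly bounded inverse on $\cY_T$.

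The implicit function theorem now gives solutions of \eqref{mild} for small $\kappa$. They converge in $\cY_T$, together with their derivatives with respect to the datum, uniformly on $\cZ_R$, and their second derivatives are bounded. Evaluating \eqref{mild} at time $T$ and using Lemma~\ref{lem:A} and \eqref{Zsmall}, we get the same conclusions in $\cZ$.
\end{proof}

\subsection{Existence and stability of the rotating solution}
We now show that the circle $\cC$ persists. Rotations act on $\cZ$ by isometries, but this action is not differentiable. We therefore use a cone argument, as in the theory of normally hyperbolic manifolds. Let $\cN_\rho=\{z:\dist(z,\cC)<\rho\}$, and let $\fc(z)=\mu^{-1}\int y\Theta\,dy$, so that $\fc(z_Y)=Y$.

\begin{proposition}\label{prop:circle}
Let $\mu>2$. For every sufficiently small $\rho>0$ and all sufficiently small $\kappa$, there are $z^\kappa\in\cN_\rho$ and $\alpha\in\R$ with $S_\kappa^\tau z^\kappa=\cR_{\alpha\tau}z^\kappa$. For each $z\in\cN_\rho$ there is $\varphi$ such that
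\[
\|S_\kappa^\tau z-\cR_{\alpha\tau+\varphi}z^\kappa\|\to0\qquad\text{as }\tau\to\infty .
\]
As $\kappa\to0$ we have $\dist(z^\kappa,\cC)\to0$ and $\alpha\to\gamma$. If $\Gamma=0$, then $\alpha=0$.
\end{proposition}

\begin{proof}
The number $P=\|p_z\|\,\|\ft(z)\|\ge1$ does not depend on $z\in\cC$. Put $L=2(P+1)$ and $\nu=1/(4L+4)$. Choose $T$ so that $Ce^{-\beta T}\le\nu$ in Proposition~\ref{prop:limit}(c), and let $S=\cR_{-\gamma T}S_\kappa^T$. Below, $\rho$ is small in terms of $T$, and $\kappa$ is small in terms of $\rho$. Let $\Pi\colon\cN_\rho\to\cC$ be the nearest point projection, which commutes with rotations. By Propositions~\ref{prop:limit} and~\ref{prop:C1},
\[
\bigl\|Sz-\Pi z-p_{\Pi z}(z-\Pi z)\,\ft(\Pi z)\bigr\|\le2\nu\rho\qquad\text{for }z\in\cN_\rho .
\]
Hence $S\cN_\rho\subset\cN_{\rho/2}$, and $\|Sz-z\|\le(P+2)\rho$ on $\cN_\rho$.

\emph{Step 1. Contraction modulo rotations.}
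We claim that
\begin{equation}\label{contr}
\min_\varphi\|S^Nz-\cR_\varphi S^Nz'\|\le3L\rho\,2^{-N}\qquad\text{for }z,z'\in\cN_\rho .
\end{equation}
Rotate $z'$ so that $\Pi S^Nz'=\Pi S^Nz$. Let $h_n=S^nz'-S^nz$. Let $\ft_n$ and $p_n$ be the tangent vector and the functional at $\Pi S^nz$, and let $q_n=\dist(h_n,\R\ft_n)$. We show by backward induction that
\begin{equation}\label{cone}
\|h_n\|\le Lq_n\qquad\text{and}\qquad q_n\le3\rho .
\end{equation}
For $n=N$ this holds because $h_N\perp\ft_N$ and $\|h_N\|\le2\rho$.

Assume \eqref{cone} for $n+1$. Since $S$ moves points by $O(\rho)$, we have $\|h_n\|\le C\rho$ and $\|\ft_{n+1}-\ft_n\|\le C\rho$. The mean value theorem gives
\[
\|h_{n+1}-p_n(h_n)\ft_{n+1}\|\le2\nu\|h_n\| .
\]
So $q_{n+1}\le2\nu\|h_n\|$, and therefore
\[
\|h_{n+1}\|\le2L\nu\|h_n\|\le\tfrac12\|h_n\|,\qquad|p_n(h_n)|\,\|\ft_n\|\le(2L+2)\nu\|h_n\|=\tfrac12\|h_n\| .
\]
Decompose $h_n$ orthogonally along $\ft_n$. As $p_n(\ft_n)=1$, we get
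\[
\|h_n\|\le|p_n(h_n)|\,\|\ft_n\|+(P+1)q_n,
\]
and hence $\|h_n\|\le Lq_n$. Both points lie within $\rho$ of the smooth curve $\cC$, and are at distance $O(\rho)$ from each other. Thus $q_n\le2\rho+C\rho^2\le3\rho$. This proves \eqref{cone}. Along the way we obtained $\|h_{n+1}\|\le\frac12\|h_n\|$, and \eqref{contr} follows.

\emph{Step 2. The rotating solution.}
Take $z'=S^jz$ in \eqref{contr}. We see that $S^Nz$ is a Cauchy sequence in the quotient of $\cZ$ by rotations, which is a complete metric space. Its limit $\cC_\kappa=\{\cR_\varphi z^\kappa\}_{\varphi\in\R}$ does not depend on $z$. It is the only $S$-invariant orbit of the rotation group in $\cN_\rho$, and it attracts $\cN_\rho$ exponentially. Since $\rho$ may be taken arbitrarily small, $\dist(z^\kappa,\cC)\to0$ as $\kappa\to0$. In particular, $\fc(z^\kappa)\ne0$.

The point $z^\kappa$ is in the range of $S$, so $S_\kappa^sz^\kappa$ is continuous at $s=0$. For small $s$, the set $S_\kappa^s\cC_\kappa$ is thus an $S$-invariant group orbit in $\cN_\rho$, and it must equal $\cC_\kappa$. Hence $S_\kappa^\tau z^\kappa=\cR_{\varphi(\tau)}z^\kappa$ for all $\tau\ge0$. The function $e^{i\varphi(\tau)}=\fc(S_\kappa^\tau z^\kappa)/\fc(z^\kappa)$ is continuous and multiplicative, so it equals $e^{i\alpha\tau}$ for some $\alpha$.

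By Proposition~\ref{prop:C1}, $e^{i\alpha\tau}\to e^{i\gamma\tau}$ uniformly on $[0,1]$, and so $\alpha\to\gamma$. If $\Gamma=0$, the reflection that sends $(w(\xi),\Theta(y))$ to $(-w(\bar\xi),\Theta(\bar y))$ commutes with the semiflow. It preserves $\cN_\rho$, hence $\cC_\kappa$, and it reverses rotations. Therefore $\alpha=0$.

\emph{Step 3. The phase.}
Let $z\in\cN_\rho$. By exponential attraction and Lipschitz dependence on the data, there are $c>0$ and angles $\varphi_n$ such that
\[
S_\kappa^{n+s}z=\cR_{\varphi_n+\alpha s}z^\kappa+O(e^{-cn}),\qquad n\in\mathbb N,\quad0\le s\le1 .
\]
Applying $\fc$ at $s=1$ gives $\varphi_{n+1}=\varphi_n+\alpha+O(e^{-cn})$ modulo $2\pi$. So $\varphi_n-\alpha n$ converges modulo $2\pi$ to the required angle $\varphi$.
\end{proof}

\section{Analysis of the perturbed system in three dimensions}\label{sec:space}

Now let $d=3$ and $\kappa=1$. Changing the signs of both $G$ and $\theta$ leaves \eqref{B} unchanged, so from now on we take $G=|x|^{-1}$. We put $\theta_c=c\,e^{t\Delta}G$. Then $0\le\theta_c\le c|x|^{-1}$, and $\theta_c\nabla G$ is a gradient. We write
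\[
\cE_T=C_w([0,T];L^2)\cap L^2(0,T;H^1),\qquad\tn h=\|\nabla h\|_{L^2(\R^3\times(0,T))}.
\]
The Hardy inequality and the embedding $\dot H^1\subset L^{6,2}$ give
\begin{equation}\label{hardy}
\begin{gathered}
\Bigl|\int\psi\,v\cdot\nabla G\Bigr|\le4\|\nabla\psi\|_2\|\nabla v\|_2,\qquad\|\theta_cv\|_2\le2c\|\nabla v\|_2,\\
\|ah\|_2\le C\|a\|_{L^{3,\infty}}\|\nabla h\|_2 .
\end{gathered}
\end{equation}
Let $v\in\cE_T$ be divergence-free, $\psi_0\in L^2$ and $Q\in L^2(\R^3\times(0,T))$. The problem
\begin{equation}\label{lin}
\partial_t\psi+v\cdot\nabla\psi=\Delta\psi+\nabla\cdot Q,\qquad\psi(0)=\psi_0,
\end{equation}
has a solution in $\cE_T$, obtained by smoothing $v$. For any such solution $v\cdot\nabla\psi$ is integrable in space-time, so we may test the equation with truncations of $\psi$. This gives the energy equality. Hence the solution is unique, and
\begin{equation}\label{linen}
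\|\psi(t)\|_2^2+\int_s^t\|\nabla\psi\|_2^2\le\|\psi(s)\|_2^2+\int_s^t\|Q\|_2^2 .
\end{equation}

\subsection{The work of the buoyancy force}

\begin{lemma}\label{lem:work}
Let $v\in\cE_T$ be any divergence-free field, and let $\psi$ solve \eqref{lin} with $Q=-\theta_cv$. Then
\[
\int_0^T\!\!\int\psi\,v\cdot\nabla G\,dx\,dt\le\frac{\|\psi_0\|_2^2}{2c}.
\]
\end{lemma}

\begin{proof}
Approximate $v$ in $L^2(0,T;H^1)$ by divergence-free fields in $C_c^\infty(\R^3\times(0,T))$. By \eqref{linen} and uniqueness, the corresponding solutions converge weakly to $\psi$ in $L^2(0,T;H^1)$. By \eqref{hardy}, we may thus assume that $v$ is smooth and compactly supported. We extend it by zero for $t>T$.

Let $P_t$ be the solution operator of $\partial_t\theta+v\cdot\nabla\theta=\Delta\theta$ from time $0$. Define $k_t$ by $(P_th)(0)=\langle h,k_t\rangle$, where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$. The adjoint $P_s^*$ is the solution operator on $[0,s]$ for the drift $-v(\cdot,s-t)$. So $P_tP_s^*$ is the solution operator of an equation with a bounded divergence-free drift, over a time $t+s$. Its kernel at $(0,0)$ equals $\langle k_s,k_t\rangle$. By \eqref{CL},
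\begin{equation}\label{gram}
\langle k_s,k_t\rangle\le(4\pi(t+s))^{-3/2}=\langle g_s,g_t\rangle .
\end{equation}
For $\lambda>0$, let
\[
G_\lambda=4\pi\int_0^\infty e^{-\lambda t}g_t\,dt=\frac{e^{-\sqrt\lambda|x|}}{|x|},\qquad
\zeta=4\pi\int_0^\infty e^{-\lambda t}k_t\,dt-G_\lambda .
\]
Integrating \eqref{gram} against $e^{-\lambda(t+s)}$ gives $\|G_\lambda+\zeta\|_2\le\|G_\lambda\|_2$, that is,
\begin{equation}\label{angle}
\langle G_\lambda,\zeta\rangle\le-\tfrac12\|\zeta\|_2^2 .
\end{equation}

Let $\theta^\lambda(t)=P_t(cG_\lambda+\psi_0)$. Since $(\lambda-\Delta)G_\lambda$ is $4\pi$ times the Dirac mass,
\[
\frac d{dt}\bigl(e^{-\lambda t}\langle\theta^\lambda,G_\lambda\rangle\bigr)=e^{-\lambda t}\Bigl(\int\theta^\lambda v\cdot\nabla G_\lambda-4\pi\theta^\lambda(0,t)\Bigr).
\]
We integrate over $(0,\infty)$ and use \eqref{angle}:
\[
\int_0^Te^{-\lambda t}\int\theta^\lambda v\cdot\nabla G_\lambda=\langle cG_\lambda+\psi_0,\zeta\rangle
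\le-\frac c2\|\zeta\|_2^2+\|\psi_0\|_2\|\zeta\|_2\le\frac{\|\psi_0\|_2^2}{2c}.
\]
Finally, let $\lambda\to0$. We have $\|G-G_\lambda\|_\infty\le\sqrt\lambda$, so $\theta^\lambda\to\theta_c+\psi$ uniformly. The limit is bounded on the support of $v$, and $\nabla G_\lambda\to\nabla G$ in $L^1_{\rm loc}$. As $\int\theta_cv\cdot\nabla G=0$, the lemma follows.
\end{proof}

\subsection{A priori estimates for perturbations}

\begin{proposition}\label{prop:3d}
For each $c>0$ there are $\eps_1,C_c>0$, independent of $T$, with the following property. Let a vector field $a$ and a function $b$ have norms at most $\eps_1$ in $L^\infty(0,T;L^{3,\infty})$. Suppose that $v,\psi\in\cE_T$ satisfy $\nabla\cdot v=0$ and
\begin{gather*}
\partial_t\psi+v\cdot\nabla\psi+\nabla\cdot\bigl(a\psi+(\theta_c+b)v\bigr)=\Delta\psi+\nabla\cdot Q,\\
\|v(T)\|_2^2+2\tn v^2\le\|v(0)\|_2^2+2\int_0^T\Bigl(\int\bigl((v\cdot\nabla v)\cdot a+\psi\,v\cdot\nabla G\bigr)+\langle f,v\rangle\Bigr)dt .
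\end{gather*}
Then $\|(v,\psi)(T)\|_2^2+\tn v^2+\tn\psi^2\le C_cN^2$, where
\[
N^2=\|(v,\psi)(0)\|_2^2+\int_0^T\bigl(\|f\|_{\dot H^{-1}}^2+\|Q\|_2^2\bigr)\,dt .
\]
\end{proposition}

\begin{proof}
Write $\psi=\psi_1+\psi_2$, where $\psi_1$ is the solution from Lemma~\ref{lem:work} with datum $\psi(0)$. Then $\psi_2$ solves \eqref{lin} with zero datum, and with $Q-a\psi-bv$ in place of $Q$. By \eqref{hardy} and \eqref{linen},
\[
\tn{\psi_1}\le N+2c\tn v,\qquad\tn{\psi_2}\le N+C\eps_1\bigl(\tn{\psi_1}+\tn{\psi_2}+\tn v\bigr).
\]
So $\tn{\psi_2}\le CN+C\eps_1(1+c)\tn v$ if $\eps_1$ is small. In the inequality for $v$, we estimate the contribution of $\psi_1$ by Lemma~\ref{lem:work}, and that of $\psi_2$ by \eqref{hardy}. This gives
\[
\|v(T)\|_2^2+2\tn v^2\le(1+c^{-1})N^2+CN\tn v+C\eps_1(1+c)\tn v^2 .
\]
If $C\eps_1(1+c)\le1$, the bound for $v$ follows. The bound for $\psi$ then follows from \eqref{linen}.
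\end{proof}

\section{Conclusion}

We now derive the two theorems from the results of Sections~\ref{sec:plane} and~\ref{sec:space}.

\begin{proof}[Proof of Theorem~\ref{th:plane}]
Existence and uniqueness were shown in Section~\ref{sec:plane}; see Remark~\ref{rem:global}. By Proposition~\ref{prop:abs}, every solution eventually stays in $\cZ_{R_0}$. We may assume that $z_0$ is an interior point of this ball. Convergence in $\cZ$ implies convergence in $L^1$ in the original variables.

Let $\mu<2$. By Propositions~\ref{prop:limit}(a) and~\ref{prop:C1}, for a large $T$ and small $\kappa$, the map $S_\kappa^T$ is a contraction on a fixed ball around its fixed point $z_0$. Since $\cA=\{z_0\}$, a fixed iterate of $S_\kappa^T$ maps $\cZ_{R_0}$ into this ball if $\kappa$ is small. This proves (i).

Let $\mu>2$, and fix $\rho$ as in Proposition~\ref{prop:circle}. That proposition provides the solutions \eqref{spiral} and proves (iii), because $\int\xi\vartheta_*\,d\xi=M\sqrt\kappa\,\fc(z^\kappa)$. Choose $T$ so large that $Ce^{-\beta T}<1$ in Proposition~\ref{prop:limit}(b). For small $\kappa$, the point $z_0$ is then a hyperbolic fixed point of the analytic map $S_\kappa^T$, with two unstable directions and with bounds independent of $\kappa$.

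We apply the local stable manifold theorem, which follows from the implicit function theorem in the space of bounded sequences. It gives an open neighborhood $\cO\subset\cZ_{R_0}$ of $z_0$, independent of small $\kappa$, with two properties. First, every orbit of $S_\kappa^T$ that stays in $\cO$ converges to $z_0$. Second, near $z_0$ the initial points of these orbits form the zero set of an analytic map $\Sigma$ with values in $\R^2$.

We claim that for some $j$, and all small $\kappa$,
\begin{equation}\label{alt}
\text{if } z\in\cZ_{R_0},\text{ then } S_\kappa^{jT}z\in\cO\text{ or the orbit of $z$ enters }\cN_\rho .
\end{equation}
Indeed, let $\cO$ contain the ball of radius $2r$ around $z_0$. By \eqref{ODE}, a fixed iterate of $S_0^T$ maps the compact set $\{z\in\cA:\|z-z_0\|\ge r\}$ into $\cN_{\rho/2}$. The same is true of its $r'$-neighborhood, for some $r'\le r$. Choose $j$ so that $S_0^{jT}\cZ_{R_0}$ lies within $r'/2$ of $\cA$. Then \eqref{alt} follows from Proposition~\ref{prop:C1}.

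Let $\cU$ be the set of data in $X$ whose orbits enter $\cN_\rho$. It is open, and it contains $\cC$. By Proposition~\ref{prop:circle}, solutions with data in $\cU$ converge to one of the solutions \eqref{spiral}. By \eqref{alt}, every other orbit of $S_\kappa^T$ eventually stays in $\cO$, and so the solution converges to \eqref{radial}.

It remains to consider a line $s\mapsto z(s)$ in $X$ that meets $\cU$. The set $E=\{s:z(s)\notin\cU\}$ is closed, and $E\ne\R$. Let $s_*\in E$, and take $n$ large. For $s$ near $s_*$, the iterates $S_\kappa^{iT}z(s)$ with $n\le i\le n+j$ are close to $z_0$. If also $s\in E$, then by \eqref{alt} and induction all later iterates lie in $\cO$. Hence, near $s_*$, the set $E$ is the zero set of the analytic function $s\mapsto\Sigma(S_\kappa^{nT}z(s))$. The set of accumulation points of $E$ is therefore open as well as closed, so it is empty. Thus $E$ is discrete. Every point of $X$ lies on a line that meets $\cU$, so $\cU$ is dense.
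\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:space}]
A solution of the form \eqref{BKsol} exists by \cite{BK25}. Let
\[
a=e^{t\Delta}u_0,\qquad b=e^{t\Delta}(\theta_0-cG),\qquad\text{so that}\quad|a|+|b|\le\frac{C\eps_c}{|x|+\sqrt t}.
\]
The pair $t^{-1/2}(V,\Psi)(x/\sqrt t)$ belongs to $\cE_T\cap L^4(\R^3\times(0,T))$ and vanishes at $t=0$. Hence its velocity satisfies the energy equality. So Proposition~\ref{prop:3d} applies on $[0,1]$, with
\[
f=b\nabla G-\nabla\cdot(a\otimes a),\qquad Q=-(\theta_c+b)a .
\]
By the Hardy inequality, $\|f\|_{\dot H^{-1}}+\|Q\|_2\le C(1+c)\eps_ct^{-1/4}$. It follows that $\|(V,\Psi)\|_{H^1}\le C_c\eps_c$. Since $H^1\subset L^3$, we can choose $\eps_c$ so small that
\[
\sup_{t>0}\bigl(\|\bar u\|_{L^{3,\infty}}+\|\bar\theta-\theta_c\|_{L^{3,\infty}}\bigr)\le\eps_1 .
\]

Now let $h=(v,\psi)$ be a finite-energy perturbation. Proposition~\ref{prop:3d}, with $a=\bar u$, $b=\bar\theta-\theta_c$, $f=Q=0$ and arbitrary $T$, gives \eqref{stab}. The difference of two solutions of the form \eqref{BKsol} lies in $\cE_T\cap L^4(\R^3\times(0,T))$. It is therefore a finite-energy perturbation with zero data, and it vanishes.

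To prove the decay, note that $e^\Delta h$ solves the heat equation with a source in $L^2(0,\infty;\dot H^{-1})$. This follows from \eqref{stab}, using \eqref{hardy} for the linear terms and $\|v\otimes h\|_{3/2}\le C\|v\|_2\|\nabla h\|_2$ for the nonlinear ones. Hence $\|e^\Delta h(t)\|_2\to0$. On the other hand, $\|h-e^\Delta h\|_2\le\|\nabla h\|_2$, which is square integrable in time. This proves \eqref{decay}.

If \eqref{EI} holds for almost every $s$, then together with \eqref{hardy} and \eqref{linen} it gives
\[
\|h(t)\|_2^2\le\|h(s)\|_2^2+C_c\int_s^\infty\|\nabla h\|_2^2\qquad\text{for a.e. $s$ and all }t\ge s .
\]
By \eqref{stab} and \eqref{decay}, the right-hand side can be made arbitrarily small.
\end{proof}

\begin{remark}\label{rem:exist}
Finite-energy perturbations with arbitrary data in $L^2$ are obtained by Leray's scheme. One replaces $v$ by a mollification $Jv$ wherever it is the advecting field, and $\psi\nabla G$ by $J(\psi\nabla G)$. The proof of Proposition~\ref{prop:3d} applies to the approximations and gives uniform bounds. In \eqref{EI}, the term containing $\bar u$ is dominated by the dissipation, and is handled by lower semicontinuity.

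The buoyancy term needs more care, because it is critical for the Hardy inequality; cf.~\cite{LT26}. It passes to the limit because $\nabla\psi$ converges strongly. To see this, let $\theta_1=e^{t\Delta}(\theta_0\mathbf 1_{|x|>1})$. The function $\bar\theta+\psi-\theta_1\in\cE_T$ solves \eqref{lin} with drift $\bar u+Jv$ and $Q=-(\bar u+Jv)\theta_1$. As $\theta_1$ is bounded and decays at infinity, these fields $Q$ converge strongly in $L^2(\R^3\times(0,T))$. The approximations and their limit all satisfy the energy equality, so the norms of the gradients converge.
\end{remark}

\end{document}
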